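\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[bookmarks=false]{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{strg}[thm]{Strategy}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ol}{\overline}

\title{A Short Proof that the Twist Gives the Donaldson-Thomas Transformation of a Double Bruhat Cell}
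\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomin and Zelevinsky \cite{FZ} introduced the twist map to solve the factorization problem on a double Bruhat cell $G^{u,v}$. Goncharov and Shen \cite{GS} conjectured, and Weng \cite{W} proved, that up to an anti-involution the twist is the Donaldson-Thomas transformation of the cluster Poisson variety $H\backslash G^{u,v}/H$. We give a short proof of all three parts of Weng's theorem, for every semisimple group and every pair $(u,v)$, using only rank one identities. We attach a function, its height, to each letter of a reduced word. The mutations that realize the twist reverse the order of the letters and preserve the leading term of every height. The defining property of the Donaldson-Thomas transformation follows at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} collected the Donaldson-Thomas invariants of a quiver with potential into one formal automorphism of a cluster variety. Keller \cite{Kel} showed that this automorphism can often be computed by finitely many mutations, and Goncharov and Shen \cite{GS} restated his criterion in tropical terms. The existence of such a sequence of mutations is also a hypothesis under which Gross, Hacking, Keel, and Kontsevich \cite{GHKK} construct canonical bases.

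Double Bruhat cells carry a cluster algebra structure, due to Berenstein, Fomin, and Zelevinsky \cite{BFZ}, and a cluster Poisson structure, due to Fock and Goncharov \cite{FGamal}. Weng \cite{W} proved that their Donaldson-Thomas transformation is a cluster transformation, and identified it with a form of the twist. The longest step of that proof checks the tropical criterion by following leading powers of variables through generalized minors, case by case.

Later proofs go through maximal green sequences. Shen and Weng \cite{SW} construct cluster structures on double Bott-Samelson cells, find a maximal green sequence there, and realize it by reflection maps on chains of flags. Yakimov \cite{Y} obtains maximal green sequences for a large axiomatic class of cluster algebras. In both works the criterion is checked by an induction on framed quivers. Twists have also been identified with Donaldson-Thomas transformations for quantum unipotent cells \cite{Qin} and for braid varieties \cite{CGGLSS}.

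In this paper we work directly with products of the elements $\exp(E_{\pm\alpha})$ and elements of the torus. The tropical criterion then follows from the mutation formula at a single vertex, without minors or framed quivers. The comparison with the twist follows from the uniqueness of Gaussian decomposition, without chains of flags.

\subsection{Main Result}

Let $G$ be a connected complex semisimple group with opposite Borel subgroups $B_\pm$, maximal torus $H=B_+\cap B_-$, and Weyl group $W$. For $u,v\in W$ put $G^{u,v}=B_+uB_+\cap B_-vB_-$. With the notation of Subsection \ref{sec:group}, the \emph{twist} is the isomorphism \cite[Theorem 1.6]{FZ}
\begin{equation}\label{eq:twist}
\tw:G^{u,v}\to G^{u^{-1},v^{-1}},\qquad
x\mapsto\left(\left[\ol{u}^{-1}x\right]_-^{-1}\ol{u}^{-1}x\,\ol{v^{-1}}\left[x\ol{v^{-1}}\right]_+^{-1}\right)^{t\circ\iota}.
\end{equation}
The anti-involution $\iota$ also maps $G^{u,v}$ onto $G^{u^{-1},v^{-1}}$, and both maps descend to double cosets of $H$.

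The double quotient $H\backslash G^{u,v}/H$ has two other descriptions. It is a space $\conf^{u,v}(\cB)$ of quadruples of Borel subgroups, which has two natural automorphisms $\xi$ and $\eta$ (Subsection \ref{sec:conf}). It is also birational to a cluster Poisson variety $\cX^{u,v}$, which sits in a chain of maps
\[
\xymatrix{G_{sc}^{u,v}\ar@{-->}[r]^-{\psi} & \cA^{u,v}\ar[r]^-{p} & \cX^{u,v}\ar@{-->}[r]^-{\chi} & H\backslash G^{u,v}/H}
\]
(Subsection \ref{sec:cells}). Here $G_{sc}$ is the simply connected cover of $G$. Inverting the cluster coordinates gives an isomorphism $i_\cX$ between $\cX^{u,v}$ and $\cX^{u^{-1},v^{-1}}$.

\begin{thm}[Weng {\cite[Theorem 1.1]{W}}]\label{main}
Let $u,v\in W$, and consider the diagrams
\[
\xymatrix{\cX^{u,v}\ar@{-->}[r]^{\DT}\ar@{-->}[d]_\chi & \cX^{u,v}\ar@{-->}[d]^\chi\\
H\backslash G^{u,v}/H\ar[r]^{\tw\circ\iota}\ar[d]_\cong & H\backslash G^{u,v}/H\ar[d]^\cong\\
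\conf^{u,v}(\cB)\ar[r]_\eta & \conf^{u,v}(\cB)}
\qquad\qquad
\xymatrix{\cX^{u,v}\ar@{-->}[r]^{\Xi}\ar@{-->}[d]_\chi & \cX^{u,v}\ar@{-->}[d]^\chi\\
H\backslash G^{u,v}/H\ar[r]^{\iota\circ\tw}\ar[d]_\cong & H\backslash G^{u,v}/H\ar[d]^\cong\\
\conf^{u,v}(\cB)\ar[r]_\xi & \conf^{u,v}(\cB)}
\]
\begin{enumerate}
\item The variety $\cX^{u,v}$ has a Donaldson-Thomas transformation $\DT$ that is a cluster transformation, and the left diagram commutes.
\item The right diagram commutes for $\Xi:=i_\cX\circ\DT\circ i_\cX$.
\item For every section $s$ of the projection $G_{sc}^{u,v}\to H\backslash G^{u,v}/H$,
\[
\iota\circ\tw=\chi\circ p\circ\psi\circ s\qquad\text{and}\qquad\Xi=p\circ\psi\circ s\circ\chi.
\]
\end{enumerate}
\end{thm}

Identities involving rational maps are understood at generic points. Besides textbook Lie theory, we quote only what is needed to state the theorem: the existence of the twist, the construction of the cluster varieties (Theorem \ref{construction}), and the fact that $\DT$ is well defined (Theorem \ref{unique}).

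\subsection{Structure of the Paper}

Section 2 fixes conventions, proves that the lower squares in Theorem \ref{main} commute, and describes three elementary moves. Section 3 proves the rest of the theorem, beginning with the first identity of part (3). The tropical criterion is verified in Proposition \ref{degree}. The appendix carries out the method for $\PGL_3$.

\subsection{Acknowledgements}

The theorem and the mutation sequence are not new. The sequence in Definition \ref{def:phi} is, up to the placement of the transposition, that of \cite[\S 3.3]{W}, where the idea is credited to Shen. A sequence of this kind appears earlier for unipotent cells in \cite{GLS}, and in \cite{Y} such sequences are indexed by ways of reversing an ordered set. The swap move is due to Fock and Goncharov \cite{FGamal}. The computation of $\xi$ in Proposition \ref{flags} condenses the one in \cite{W}.

Proposition \ref{ansatz} is a version of the Chamber Ansatz of \cite{FZ}, which Williams \cite{Wil} interpreted through the map $p$. Deriving such formulas one letter at a time is in the spirit of \cite{MR} and \cite{SW}. A tropical bookkeeping similar to our heights is used, for a different mutation sequence, in \cite[Lemma 6.2]{BD}. The contribution of this paper is the proofs of Propositions \ref{degree} and \ref{cluster}, together with the closed form \eqref{eq:step} that gives Proposition \ref{ansatz}.

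\section{Preliminaries}

\subsection{Identities in Semisimple Lie Groups}\label{sec:group}

Let $\Pi$ be the set of simple roots, let $E_{\pm\alpha},H_\alpha$ ($\alpha\in\Pi$) be Chevalley generators, and let $C_{\alpha\beta}=\langle H_\alpha,\beta\rangle$ be the Cartan matrix. Put $e_{\pm\alpha}(q)=\exp(qE_{\pm\alpha})$ and $e_{\pm\alpha}=e_{\pm\alpha}(1)$. Characters and cocharacters of $H$ are written as exponents. We write $N_\gamma$ for the subgroup of a root $\gamma$, and $N_\pm$ for the unipotent radical of $B_\pm$.

An element $g$ of $G_0=N_-HN_+$ has a unique Gaussian decomposition $g=[g]_-[g]_0[g]_+$. The elements
\begin{equation}\label{eq:sbar}
\ol{s}_\alpha=e_\alpha^{-1}e_{-\alpha}e_\alpha^{-1}=e_{-\alpha}e_\alpha^{-1}e_{-\alpha},
\end{equation}
multiplied along any reduced word of $w\in W$, give a representative $\ol{w}$ of $w$. The anti-involutions $t$ and $\iota$ are given by
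\[
e_{\pm\alpha}(q)^t=e_{\mp\alpha}(q),\quad h^t=h,\qquad e_{\pm\alpha}(q)^\iota=e_{\pm\alpha}(q),\quad h^\iota=h^{-1}\qquad(h\in H).
\]

For distinct simple roots $\alpha,\beta$ the groups $N_\alpha$ and $N_{-\beta}$ commute. Multiplying $2\times2$ matrices gives
\begin{equation}\label{eq:commute}
e_\alpha\, e_{-\alpha}(q)=e_{-\alpha}(q/f)\,f^{H_\alpha}\,e_\alpha(1/f),\qquad f=1+q,
\end{equation}
and, for $q=r^2\neq0$ and $\kappa=r^{H_\alpha}$,
\begin{equation}\label{eq:reflect}
e_\alpha(q)\,\ol{s}_\alpha=\kappa\, e_{-\alpha}\,\kappa\, e_\alpha(-1/q),\qquad
\ol{s}_\alpha^{-1}e_{-\alpha}(q)=e_{-\alpha}(-1/q)\,\kappa\, e_\alpha\,\kappa.
\end{equation}

The set $H\backslash G/H$ does not depend on the isogeny type of $G$, so we may use either of the two extreme forms. On $G_{sc}$ there are regular functions $\Delta_\beta$ with $[g]_0=\prod_\beta\Delta_\beta(g)^{H_\beta}$, and $G_0$ is the locus where none of them vanishes. They satisfy $\Delta_\beta(g\ol{s}_\alpha)=\Delta_\beta(g)=\Delta_\beta(\ol{s}_\alpha^{-1}g)$ for $\alpha\neq\beta$. In the adjoint group $G_{ad}$ there are cocharacters $H^\beta$ dual to the simple roots, and
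\begin{equation}\label{eq:coweight}
h=\prod_\beta(h^\beta)^{H^\beta},\qquad H_\alpha=\sum_\beta C_{\alpha\beta}H^\beta,\qquad e_{\pm\alpha}(q)=q^{\pm H^\alpha}e_{\pm\alpha}\,q^{\mp H^\alpha}.
\end{equation}
Moreover $q^{H^\beta}$ commutes with $e_{\pm\alpha}$ for $\alpha\neq\beta$.

For $x\in G^{u,v}$ put
\[
P=\left[x\ol{v^{-1}}\right]_-,\qquad Q=\ol{u}\left[\ol{u}^{-1}x\right]_-.
\]
The product inside \eqref{eq:twist} equals $Q^{-1}P[x\ol{v^{-1}}]_0$. Hence
\begin{equation}\label{eq:PQ}
\iota\circ\tw(HxH)=H\left(Q^{-1}P\right)^tH.
\end{equation}

\subsection{Quadruples of Borel Subgroups}\label{sec:conf}

Write $g.B=gBg^{-1}$, and write $g.B_+\xrightarrow{w}g'.B_+$ when $g^{-1}g'\in B_+wB_+$. Let $w_0$ be the longest element of $W$. Put $w^*=w_0ww_0$ for $w\in W$, and $g^*=\ol{w}_0(g^t)^{-1}\ol{w}_0^{-1}$ for $g\in G$.

The space $\conf^{u,v}(\cB)$ consists of the $G$-orbits $[B_1,B_2,B_3,B_4]$ in which $B_1$ is opposite to $B_3$, $B_2$ is opposite to $B_4$, $B_1\xrightarrow{u}B_2$, and $B_3\xrightarrow{v^*}B_4$. The group $G$ acts transitively on pairs of opposite Borel subgroups, with stabilizer $H$. Therefore
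\begin{equation}\label{eq:conf}
[g.B_+,\ g'.B_+,\ g.B_-,\ g'.B_-]\longmapsto Hg^{-1}g'H
\end{equation}
identifies $\conf^{u,v}(\cB)$ with $H\backslash G^{u,v}/H$.

In each of the following chains the two labels form a length-additive factorization of $w_0$, so the middle term exists and is unique:
\[
B_3\xrightarrow{u^*}B_5\xrightarrow{w_0u^{-1}}B_1,\quad
B_4\xrightarrow{w_0v^{-1}}B_6\xrightarrow{v}B_2,\quad
B_1\xrightarrow{v}B_7\xrightarrow{v^{-1}w_0}B_3,\quad
B_2\xrightarrow{u^{-1}w_0}B_8\xrightarrow{u^*}B_4.
\]
The maps in Theorem \ref{main} are
\[
\xi[B_1,B_2,B_3,B_4]=[B_3^*,B_5^*,B_6^*,B_2^*],\qquad\eta[B_1,B_2,B_3,B_4]=[B_8^*,B_4^*,B_1^*,B_7^*].
\]

\begin{prop}\label{flags}
Under \eqref{eq:conf} we have $\xi=\iota\circ\tw$ and $\eta=\tw\circ\iota$.
\end{prop}

\begin{proof}
For the quadruple $(B_+,x.B_+,B_-,x.B_-)$ the first two chains are solved by $B_5=\ol{u}.B_-$ and $B_6=x\ol{v^{-1}}.B_+$. Thus
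\[
(B_3,B_5,B_6,B_2)=(P.B_-,\ Q.B_-,\ P.B_+,\ Q.B_+).
\]
Since $(g.B_\pm)^*=\ol{w}_0(g^t)^{-1}.B_\mp$, the image under $\xi$ corresponds to the double coset of $P^t(Q^t)^{-1}=(Q^{-1}P)^t$. By \eqref{eq:PQ}, $\xi=\iota\circ\tw$.

Choose $\delta\in H$ with $\delta^\alpha=-1$ for all $\alpha\in\Pi$. On generators one sees that $g^\iota=\delta g^{-1}\delta^{-1}$. So $\iota$ acts on double cosets as inversion, and on configurations by $[B_1,B_2,B_3,B_4]\mapsto[B_2,B_1,B_4,B_3]$. For this new quadruple, of type $(u^{-1},v^{-1})$, the first two chains are the old fourth and third chains read backwards. Its fifth and sixth subgroups are therefore $B_8$ and $B_7$, and $\xi$ sends it to $[B_4^*,B_8^*,B_7^*,B_1^*]$. Applying $\iota$ again gives $\eta=\iota\circ\xi\circ\iota=\tw\circ\iota$.
\end{proof}

\subsection{Cluster Donaldson-Thomas Transformation}

We use the conventions of \cite{FGens}, as does \cite{W}. A seed has a finite set of vertices, some of them frozen, and a skew-symmetrizable exchange matrix $\epsilon$. Its $\cA$-torus has a coordinate $A_a$ for every vertex. Its $\cX$-torus has a coordinate $X_a$ for every \emph{unfrozen} vertex. They are related by $p^*(X_a)=\prod_bA_b^{\epsilon_{ab}}$.

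Let $[n]_+=\max(n,0)$. Mutation at an unfrozen vertex $c$ negates the row and the column of $c$, adds $[\epsilon_{ac}]_+[\epsilon_{cb}]_+-[-\epsilon_{ac}]_+[-\epsilon_{cb}]_+$ to every other entry $\epsilon_{ab}$, and transforms the $\cX$-coordinates by
\begin{equation}\label{eq:mutation}
X_c'=X_c^{-1},\qquad X_a'=X_a\left(1+X_c^{-\sgn(\epsilon_{ac})}\right)^{-\epsilon_{ac}}\quad(a\neq c).
\end{equation}
Only the unfrozen part of a seed matters for its $\cX$-torus. A \emph{cluster transformation} of an $\cX$-torus is a composition of mutations and of isomorphisms of unfrozen parts that returns to the initial seed. The map $i_\cX$ negates $\epsilon$ and inverts every $X_a$. By \eqref{eq:mutation} it commutes with mutations, so it conjugates cluster transformations to cluster transformations.

A cluster transformation is given by subtraction-free formulas. Its \emph{tropicalization} is the piecewise linear map obtained by replacing $(+,\times,\div)$ with $(\min,+,-)$ and positive constants with $0$.

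\begin{defn}[Goncharov-Shen]\label{def:dt}
A \emph{cluster Donaldson-Thomas transformation} of an $\cX$-torus is a cluster transformation whose tropicalization sends each standard basis vector to its negative.
\end{defn}

\begin{thm}[\cite{GS}; see also {\cite[Appendix A]{SW}}]\label{unique}
An $\cX$-torus has at most one cluster Donaldson-Thomas transformation. If it has one, then its conjugate by any sequence of mutations is the cluster Donaldson-Thomas transformation of the mutated torus.
\end{thm}

So it suffices to construct $\DT$ on one chart of a cluster variety.

\subsection{Cluster Charts on Double Bruhat Cells}\label{sec:cells}

A \emph{word} is a sequence $\bi=(i_1,\dots,i_l)$ of \emph{letters} $i_k=\sigma_k\alpha_k$, with \emph{sign} $\sigma_k=\pm1$ and \emph{level} $\alpha_k\in\Pi$. It is a \emph{reduced word} of $(u,v)$ if the levels of its negative letters form a reduced word of $u$ and those of its positive letters form a reduced word of $v$. We also allow words that are not reduced.

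Number the gaps of $\bi$ from $0$ to $l$, so that $i_k$ separates gaps $k-1$ and $k$. The letters of level $\beta$ cut the set of gaps into intervals, called the \emph{strings} of level $\beta$. A string is \emph{open} if it contains gap $0$ or gap $l$, and \emph{closed} otherwise. If two words have equally many letters on each level, we match their strings level by level from left to right.

The seed of $\bi$ has the strings as vertices, and the open strings are frozen. A letter $\sigma\alpha$ has a string $a$ of level $\alpha$ just to its left and a string $b$ of level $\alpha$ just to its right. One string $d_\beta$ of each level $\beta\neq\alpha$ passes it. The letter contributes $\sigma$ times the matrix with entries
\begin{equation}\label{eq:epsilon}
\epsilon_{ba}=-\epsilon_{ab}=1,\qquad
\epsilon_{bd_\beta}=-\epsilon_{ad_\beta}=\tfrac12C_{\beta\alpha},\qquad
\epsilon_{d_\beta a}=-\epsilon_{d_\beta b}=\tfrac12C_{\alpha\beta},
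\end{equation}
and zero elsewhere. The exchange matrix of $\bi$ is the sum of these contributions. It is skew-symmetrizable, with multipliers that depend only on the level. We denote the two tori of this seed by $\cA_\bi$ and $\cX_\bi$.

A \emph{factorization} of type $\bi$ is an expression
\[
h_0\,e_{i_1}\,h_1\,e_{i_2}\cdots e_{i_l}\,h_l\qquad(h_k\in H\subset G_{ad}).
\]
It assigns to each string $a$ of level $\beta$, open or closed, the \emph{variable} $X_a=\prod_{k\in a}h_k^\beta$. A factor $q^{H^\beta}$ slides freely along a string of level $\beta$. So the value of the factorization in $G_{ad}$ depends only on its variables, and its double coset depends only on the variables of closed strings. This defines $\chi_\bi:\cX_\bi\to H\backslash G/H$.

Now let $\bi$ be a reduced word of $(u,v)$. Let $u_k$ be the product, from left to right, of the $s_{\alpha_j}$ with $j\leq k$ and $\sigma_j=-1$. Let $v_k$ be the product of the $s_{\alpha_j}$ with $j>k$ and $\sigma_j=1$. For $x\in G_{sc}^{u,v}$ put
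\[
x_k=\ol{u_k}^{-1}x\,\ol{v_k^{-1}},\qquad A_a(x)=\Delta_\beta(x_k)\quad\text{for a string $a$ of level $\beta$ and any $k\in a$}.
\]

\begin{thm}[\cite{FZ,BFZ,FGamal}]\label{construction}
Let $\bi$ be a reduced word of $(u,v)$. The functions $A_a$ define a birational map $\psi_\bi:G_{sc}^{u,v}\dashrightarrow\cA_\bi$. The map $\chi_\bi$ is injective, and its image is a dense open subset of $H\backslash G^{u,v}/H$. The tori $\cX_\bi$ of the reduced words of $(u,v)$ are related by mutations and seed isomorphisms that intertwine the maps $\chi_\bi$.
\end{thm}

The varieties $\cA^{u,v}$ and $\cX^{u,v}$ are glued from these tori and their mutations, and $\psi_\bi$ and $\chi_\bi$ represent $\psi$ and $\chi$.

Let $\bi^\circ$ be the word $\bi$ read backwards. Reading backwards exchanges $a$ and $b$ in \eqref{eq:epsilon}, so it negates $\epsilon$, and $i_\cX$ maps $\cX_\bi$ to $\cX_{\bi^\circ}$. Since $(h_0e_{i_1}\cdots e_{i_l}h_l)^\iota=h_l^{-1}e_{i_l}\cdots e_{i_1}h_0^{-1}$, we have
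\begin{equation}\label{eq:ix}
\chi\circ i_\cX=\iota\circ\chi.
\end{equation}

\subsection{Three Moves on Factorizations}

A \emph{flip} changes the sign of the first or the last letter and keeps all the $h_k$. \emph{Transposition} replaces a factorization by its image $h_le_{-i_l}\cdots e_{-i_1}h_0$ under $t$.

A \emph{swap} moves a positive letter $\alpha$ past a negative letter $-\beta$ immediately to its right, without changing the value of the factorization. To define it, write the torus factor between the two letters as $h=h'X^{H^\alpha}$ with $X=h^\alpha$, so that $h'$ commutes with $e_{\pm\alpha}$. Put $f=1+X^{-1}$. The swap substitutes
\begin{align}
e_\alpha\,h\,e_{-\beta}&=h'\,e_{-\beta}\,e_\alpha\,X^{H^\alpha}\qquad(\beta\neq\alpha),\label{eq:swap1}\\
e_\alpha\,h\,e_{-\alpha}&=h'\,(Xf)^{H^\alpha}e_{-\alpha}\,X^{-H^\alpha}e_\alpha\,(Xf)^{H^\alpha}\prod_{\gamma\neq\alpha}f^{C_{\alpha\gamma}H^\gamma}\qquad(f\neq0).\label{eq:swap2}
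\end{align}
The first identity is clear. For the second, \eqref{eq:commute} gives
\[
e_\alpha X^{H^\alpha}e_{-\alpha}=e_\alpha\,e_{-\alpha}(1/X)\,X^{H^\alpha}=e_{-\alpha}\bigl(1/(Xf)\bigr)\,f^{H_\alpha}\,e_\alpha(1/f)\,X^{H^\alpha},
\]
and we expand the right side by \eqref{eq:coweight}.

\begin{lem}\label{moves}
\begin{enumerate}
\item A flip, or a swap of letters of different levels, changes neither the variables nor the unfrozen part of the seed.
\item A swap of two letters of level $\alpha$ is the mutation at the string $c$ between them. Let $a$ and $b$ be the strings of level $\alpha$ just before and just after $c$, and let $d_\gamma$ ($\gamma\neq\alpha$) be the strings passing the two letters. With $f=1+X_c^{-1}$, the only changes of variables are
\begin{equation}\label{eq:change}
(X_a,\ X_c,\ X_b)\mapsto(X_aX_cf,\ X_c^{-1},\ X_cX_bf),\qquad X_{d_\gamma}\mapsto X_{d_\gamma}f^{C_{\alpha\gamma}}.
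\end{equation}
\item Transposition is the seed isomorphism that sends each string to its mirror image.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The variables are visibly unchanged. Of the strings that appear in \eqref{eq:epsilon} for the first or the last letter, at most one is closed. So this letter contributes nothing to the unfrozen part.

For a swap of $\alpha$ and $-\beta$, let $a_0,a_1$ and $b_0,b_1$ be the strings to the left and right of these two letters on their own levels. Only the entries $\epsilon_{a_ib_j}$ and $\epsilon_{b_ja_i}$ could change. In either order, the two letters together contribute $\frac12C_{\beta\alpha}\,\mathrm{diag}(-1,1)$ to the block $(\epsilon_{a_ib_j})$. The other block is determined by skew-symmetrizability.

(2) Formula \eqref{eq:change} restates \eqref{eq:swap2}. Before the swap the two letters contribute
\[
\epsilon_{ca}=\epsilon_{cb}=1,\qquad\epsilon_{d_\gamma c}=-C_{\alpha\gamma}\geq0,\qquad\epsilon_{d_\gamma a}=\epsilon_{d_\gamma b}=\tfrac12C_{\alpha\gamma},
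\]
along with the entries forced by skew-symmetrizability. No other letter contributes to the row or column of $c$. Hence \eqref{eq:change} agrees with \eqref{eq:mutation}. The swap negates these contributions. That is, it negates the row and column of $c$, and adds $-C_{\alpha\gamma}=\epsilon_{d_\gamma c}\epsilon_{ca}=\epsilon_{d_\gamma c}\epsilon_{cb}$ to $\epsilon_{d_\gamma a}$ and $\epsilon_{d_\gamma b}$. This is the mutation of $\epsilon$ at $c$.

(3) A string and its mirror image have the same variable. Reading the word backwards negates $\epsilon$, and changing all signs negates it again.
\end{proof}

\section{Proof of the Main Result}

\begin{strg}
There are four steps, one in each subsection.
\begin{enumerate}
\item Write $(Q^{-1}P)^t$ as a telescoping product, which gives $\iota\circ\tw=\chi\circ p\circ\psi\circ s$.
\item Build a cluster transformation $\Phi$ from the three moves, and show that it inverts every coordinate to leading order.
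\item Show that $\chi\circ\Phi=\iota\circ\tw\circ\chi$.
\item Conjugate by $i_\cX$.
\end{enumerate}
The first step is used only for part (3) of the theorem.
\end{strg}

\subsection{The Twist as a Telescoping Product}

\begin{prop}\label{ansatz}
Let $\bi$ be any reduced word of $(u,v)$, and let $x\in G_{sc}^{u,v}$ satisfy $A_a(x)\neq0$ for all $a$. Then $\iota\circ\tw(HxH)=\chi_\bi\circ p\circ\psi_\bi(x)$.
\end{prop}

\begin{proof}
By assumption every $x_k$ lies in $G_0$. Choose a square root of each $A_a=A_a(x)$. Let $\rho_k$ be the product of $(A_a^{1/2})^{H_\beta}$ over the strings $a$ containing gap $k$, where $\beta$ is the level of $a$. Then $\rho_k^2=[x_k]_0$. Put
\[
g_k=\ol{u_k}\,[x_k]_-\,\rho_k.
\]
We claim that
\begin{equation}\label{eq:step}
\left(g_k^{-1}g_{k-1}\right)^t=\rho_k^{-\sigma_k}\,e_{i_k}\,\rho_{k-1}^{\sigma_k}\qquad(1\leq k\leq l).
\end{equation}
Write $i_k=\sigma\alpha$, and let $a,b,d_\beta$ be the strings at this letter, as in \eqref{eq:epsilon}.

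Suppose $\sigma=1$. Then $u_{k-1}=u_k$ and $x_{k-1}=x_k\ol{s}_\alpha$. Write $[x_k]_+=e_\alpha(q)n$ with $\ol{s}_\alpha^{-1}n\ol{s}_\alpha\in N_+$. Here $q\neq0$, because $B_-s_\alpha B_+$ is disjoint from $G_0$. By \eqref{eq:reflect},
\[
[x_{k-1}]_-\,\rho_{k-1}^2=[x_k]_-\,\rho_k^2\,\kappa\,e_{-\alpha}\,\kappa.
\]
Comparing torus parts gives $q=A_a/A_b$, so we may take $\kappa=\rho_{k-1}\rho_k^{-1}$. The identity then says $g_{k-1}=g_k\,\rho_{k-1}e_{-\alpha}\rho_k^{-1}$, which is \eqref{eq:step}.

Suppose $\sigma=-1$. Then $\ol{u_k}=\ol{u_{k-1}}\,\ol{s}_\alpha$ and $x_k=\ol{s}_\alpha^{-1}x_{k-1}$. Write $[x_{k-1}]_-=n\,e_{-\alpha}(q)$ with $\ol{s}_\alpha^{-1}n\ol{s}_\alpha\in N_-$; again $q\neq0$. By \eqref{eq:reflect}, $\ol{s}_\alpha^{-1}[x_{k-1}]_-\in N_-\kappa e_\alpha\kappa$. It follows that
\[
\ol{s}_\alpha^{-1}[x_{k-1}]_-=[x_k]_-\,\kappa\,e_\alpha\,\kappa,\qquad\rho_k^2=\kappa^2\rho_{k-1}^2.
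\]
Thus $q=A_b/A_a$, and we may take $\kappa=\rho_k\rho_{k-1}^{-1}$. Then $g_{k-1}=g_k\,\rho_{k-1}^{-1}e_\alpha\rho_k$, which is again \eqref{eq:step}.

The product of the left sides of \eqref{eq:step} for $k=1,\dots,l$ is $(g_l^{-1}g_0)^t$. Since $g_0=P\rho_0$ and $g_l=Q\rho_l$, it represents $\iota\circ\tw(HxH)$ by \eqref{eq:PQ}. The product of the right sides, projected to $G_{ad}$, is a factorization of type $\bi$. Its $k$th factor contributes
\[
\Bigl(A_b\prod_{\beta\neq\alpha}A_{d_\beta}^{C_{\beta\alpha}/2}\Bigr)^{-\sigma}\ \text{ to }X_a,\qquad
\Bigl(A_a\prod_{\beta\neq\alpha}A_{d_\beta}^{C_{\beta\alpha}/2}\Bigr)^{\sigma}\ \text{ to }X_b,\qquad
(A_a/A_b)^{\sigma C_{\alpha\beta}/2}\ \text{ to }X_{d_\beta}.
\]
These exponents are exactly $\sigma$ times the entries \eqref{eq:epsilon}. Multiplying over $k$, we find that the variables of the closed strings are the coordinates of $p(\psi_\bi(x))$.
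\end{proof}

\subsection{The Degree Condition}

From now on $\bi$ is a reduced word of $(u,v)$ whose first $m$ letters are negative and whose other letters are positive. Thus $u=s_{\alpha_1}\cdots s_{\alpha_m}$ and $v=s_{\alpha_{m+1}}\cdots s_{\alpha_l}$. We name the letters $1,\dots,l$ by their initial positions, and they keep these names as they move.

\begin{defn}\label{def:phi}
Represent a generic point of $\cX_\bi$ by a factorization of type $\bi$ whose open strings have variable $1$. Apply the following moves.
\begin{enumerate}
\item[(a)] For $k=1,\dots,m$: flip letter $k$, which is at the left end, and swap it to the right past $k+1,\dots,m$.
\item[(b)] For $k=l,\dots,m+1$: flip letter $k$, which is at the right end, and swap it to the left past $k-1,\dots,m+1$.
\item[(c)] The word now consists of the positive letters $m,\dots,1$ followed by the negative letters $l,\dots,m+1$. Swap each of the former past each of the latter.
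\item[(d)] The order is now $l,\dots,1$, and every sign has changed. Transpose.
\end{enumerate}
The result is a factorization of type $\bi$. The variables of its closed strings define $\Phi:\cX_\bi\dashrightarrow\cX_\bi$.
\end{defn}

By Lemma \ref{moves}, $\Phi$ is a cluster transformation. Observe that
\begin{equation}\label{eq:order}
\text{just before any swap of letters $j<k$, letter $j$ is on the left.}
\end{equation}

Let $X_a$ be the coordinates of the initial point. Let $\cU$ be the multiplicative group of quotients $F/F'$, where $F$ and $F'$ are polynomials in the $X_a^{-1}$ with nonnegative integer coefficients and constant term $1$. Since $1+MF/F'=(F'+MF)/F'$, we have
\begin{equation}\label{eq:unit}
1+M\,\cU\subset\cU\qquad\text{for every nonempty product $M$ of the $X_a^{-1}$}.
\end{equation}

\begin{prop}\label{degree}
For every closed string $a$ we have $\Phi^*(X_a)\in X_a^{-1}\,\cU$.
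\end{prop}

\begin{proof}
Define the \emph{height} of a letter in a factorization to be the product of the variables of all strings on its level that lie to its left. The variable of a closed string is then the height of its right end divided by the height of its left end. Let $z_k$ be the initial height of letter $k$. We claim that throughout (a), (b), and (c), the height of letter $k$ stays in $z_k\,\cU$.

By Lemma \ref{moves}, heights change only at a swap of two letters $j<k$ of the same level. By \eqref{eq:change}, such a swap acts on partial products by
\[
(X_a,\ X_aX_c,\ X_aX_cX_b)\mapsto(X_aX_cf,\ X_af,\ X_aX_cX_bf^2),
\]
where the variables are the current ones. It multiplies the variables on other levels by powers of $f$. As the two letters trade places, the height of \emph{every} letter is multiplied by a power of $f$. By \eqref{eq:order} and induction,
\[
f=1+X_c^{-1}\in1+(z_j/z_k)\,\cU.
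\]
Here $z_j/z_k$ is the product of the inverses of the initial variables between $j$ and $k$ on their level. So $f\in\cU$ by \eqref{eq:unit}, and the claim follows.

Now let $a$ be the closed string of $\bi$ with ends $j<k$, so that initially $X_a=z_k/z_j$. The string that transposition carries to $a$ has left end $k$ and right end $j$. Its variable lies in $(z_j/z_k)\,\cU=X_a^{-1}\,\cU$.
\end{proof}

\subsection{Cluster Nature of the Twist}

\begin{prop}\label{cluster}
We have $\chi\circ\Phi=\iota\circ\tw\circ\chi$.
\end{prop}

\begin{proof}
Let $x$ be the value of the initial factorization. Swaps do not change the value. By \eqref{eq:sbar}, $e_\alpha=e_{-\alpha}\ol{s}_\alpha^{-1}\cdot e_{-\alpha}$ and $e_{-\alpha}=e_\alpha\cdot\ol{s}_\alpha e_\alpha$. So the flip of letter $k$ in (a) multiplies the value on the left by an element of $HN_{-\alpha_k}\ol{s}_{\alpha_k}^{-1}$. The flip of letter $k$ in (b) multiplies it on the right by an element of $\ol{s}_{\alpha_k}N_{\alpha_k}H$. The value after (c) is therefore $LxR$, where
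\begin{align*}
L&\in\left(HN_{-\alpha_m}\ol{s}_{\alpha_m}^{-1}\right)\cdots\left(HN_{-\alpha_1}\ol{s}_{\alpha_1}^{-1}\right)\subset B_-\,\ol{u}^{-1},\\
R&\in\left(\ol{s}_{\alpha_l}N_{\alpha_l}H\right)\cdots\left(\ol{s}_{\alpha_{m+1}}N_{\alpha_{m+1}}H\right)\subset\ol{v^{-1}}\,B_+.
\end{align*}
The two inclusions hold because the words of $u$ and $v$ are reduced, so that the roots $s_{\alpha_m}\cdots s_{\alpha_{k+1}}(\alpha_k)$ for $k\leq m$ and $s_{\alpha_{m+1}}\cdots s_{\alpha_{k-1}}(\alpha_k)$ for $k>m$ are positive.

Cut the initial factorization at gap $m$, so that $x=x_-x_+$ with $x_\pm\in B_\pm$. Step (a) takes place inside $x_-$ and leaves only positive letters there. Hence $Lx_-\in B_+$, and so $Lx\in B_+$. Likewise step (b) takes place inside $x_+$ and gives $x_+R\in B_-$, so $xR\in B_-$.

Write $L=b_-\ol{u}^{-1}$ and $R=\ol{v^{-1}}b_+$ with $b_\pm\in B_\pm$. The last paragraph shows that $b_-[\ol{u}^{-1}x]_-$ and $[x\ol{v^{-1}}]_+b_+$ lie in $B_-\cap B_+=H$. Thus
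\[
LxR\in H\left[\ol{u}^{-1}x\right]_-^{-1}\ol{u}^{-1}x\,\ol{v^{-1}}\left[x\ol{v^{-1}}\right]_+^{-1}H.
\]
The value after (d) is $(LxR)^t$, which represents $\iota\circ\tw(HxH)$ by \eqref{eq:twist}.
\end{proof}

\subsection{Recovering \texorpdfstring{$\DT$ from $\Phi$}{DT from Phi}}

\begin{proof}[Proof of Theorem \ref{main}]
The map $D=i_\cX\circ\Phi\circ i_\cX$ is a cluster transformation of the chart $\cX_{\bi^\circ}$ of $\cX^{u^{-1},v^{-1}}$. Let $Y_a$ be the coordinates of this chart. By Proposition \ref{degree},
\[
D^*(Y_a)=Y_a^{-1}F_a/F_a',
\]
where $F_a$ and $F_a'$ are polynomials in the $Y_b$ with nonnegative coefficients and constant term $1$. The tropicalization of such a polynomial vanishes at every vector with nonnegative entries. So the tropicalization of $D$ negates each standard basis vector, and $D$ is the cluster Donaldson-Thomas transformation of $\cX^{u^{-1},v^{-1}}$. By \eqref{eq:ix} and Proposition \ref{cluster},
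\[
\chi\circ D=\iota\circ(\iota\circ\tw)\circ\iota\circ\chi=\tw\circ\iota\circ\chi.
\]
Since $(u,v)$ is arbitrary, this and Proposition \ref{flags} prove part (1).

On $\cX^{u,v}$ we now have $\Xi=i_\cX\circ D\circ i_\cX=\Phi$. Part (2) is then Propositions \ref{cluster} and \ref{flags}.

The hypothesis of Proposition \ref{ansatz} is generic and depends only on $HxH$. So $\iota\circ\tw=\chi\circ p\circ\psi\circ s$ for every section $s$. By part (2), $\chi\circ\Xi=\chi\circ p\circ\psi\circ s\circ\chi$. Cancelling the injective map $\chi_\bi$ on the left completes part (3).
\end{proof}

\begin{rmk}
Every two letters are swapped exactly once. So $\Phi$ consists of $\sum_\alpha\binom{n_\alpha}{2}$ mutations, where $n_\alpha$ is the number of letters of level $\alpha$. The proof of Proposition \ref{degree} also gives the leading monomial of each mutated variable: for the swap of $j<k$ it is $z_k/z_j$.
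\end{rmk}

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section*{Appendix}

\subsection{\texorpdfstring{Heights for $H\backslash\PGL_3^{w_0,w_0}/H$}{Heights for PGL3}}

Take $\bi=(-\alpha,-\beta,-\alpha,\beta,\alpha,\beta)$. The inverses of the four coordinates of $\cX_\bi$ are
\[
Y_1=z_1/z_3,\qquad Y_2=z_3/z_5,\qquad Y_3=z_2/z_4,\qquad Y_4=z_4/z_6.
\]
A mutation multiplies the heights of the two swapped letters by $f$. It multiplies the height of a letter to their right by $f^2$ if that letter is on the same level, and by $f^{-1}$ otherwise. Put
\begin{align*}
F_1&=1+Y_1+Y_1Y_2+Y_1Y_2Y_4, & F_2&=1+Y_2+Y_2Y_4+Y_2Y_3Y_4,\\
F_3&=1+Y_3+Y_1Y_3+Y_1Y_2Y_3, & F_4&=1+Y_4+Y_3Y_4+Y_1Y_3Y_4.
\end{align*}
The six mutations are listed below, with the pair about to be swapped underlined.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{step} & \text{order of the letters} & f\\ \hline
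\text{(a)} & 2\ \underline{1\ 3}\ 4\ 5\ 6 & 1+Y_1\\
\text{(b)} & 3\ 2\ 1\ \underline{4\ 6}\ 5 & 1+Y_4\\
\text{(c)} & 3\ \underline{2\ 6}\ 1\ 5\ 4 & F_4/(1+Y_4)\\
\text{(c)} & 3\ 6\ 2\ \underline{1\ 5}\ 4 & F_1/(1+Y_1)\\
\text{(c)} & 6\ \underline{3\ 5}\ 2\ 4\ 1 & (1+Y_1)F_2/F_1\\
\text{(c)} & 6\ 5\ 3\ \underline{2\ 4}\ 1 & (1+Y_4)F_3/F_4
\end{array}
\]
The four ratios of heights end as $Y_1F_2/F_3$, $Y_2F_4/F_1$, $Y_3F_1/F_4$, and $Y_4F_3/F_2$. Hence on $\cX_{\bi^\circ}$
\[
\DT^*(Y_1)=\frac{F_3}{Y_1F_2},\qquad\DT^*(Y_2)=\frac{F_1}{Y_2F_4},\qquad\DT^*(Y_3)=\frac{F_4}{Y_3F_1},\qquad\DT^*(Y_4)=\frac{F_2}{Y_4F_3}.
\]
These agree with the formulas in the appendix of \cite{W}, where $(Y_1,Y_2,Y_3,Y_4)$ is called $(X_2,X_1,X_4,X_3)$.

\end{document}
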